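\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dto}{\xrightarrow{d}}

\title{\bf On the normal random intercept and model-robust likelihood tests in cluster-randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster-randomized trials with binary, ordinal, count or survival outcomes are routinely analyzed with a mixed model that has a normal random intercept. Outside the linear model, it has been unclear whether the resulting $p$-value is valid when the model is wrong. We prove that the ordinary likelihood ratio test of no treatment effect is asymptotically valid under arbitrary misspecification, whatever the outcome model and the allocation ratio. No sandwich correction is needed. For log-concave models, including the logistic and Poisson mixed models, we also prove this with the data held fixed, for arbitrary cluster sizes and for $p=o(m)$ arbitrary covariates, where $m$ is the number of clusters. The condition on $p$ is sharp. Conversely, we show that a smooth regression likelihood with a continuous covariate has this robustness only if it is a normal random-intercept model, possibly in disguise. In particular, the probit is the only robust link for binary regression, and the normal is the only robust random-intercept distribution for Poisson regression. Negative binomial regression and ordinary logistic regression can have type I error arbitrarily close to one.
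\end{abstract}

\section{Introduction}

A cluster-randomized trial (CRT) assigns whole clinics, schools or communities to treatment, and its analysis has to allow for dependence among members of a cluster. The usual device is to add a normally distributed cluster effect to a regression model. Normality is adopted for convenience, and much work has asked how much harm it does. This article shows that, for testing a randomized treatment, the normal random intercept protects the analysis against errors in every part of the model, including normality itself.

\subsection{Mixed models for CRTs: A short review}

For the linear mixed model, \citet{wang2021} proved that the treatment coefficient estimates the average treatment effect under arbitrary misspecification, provided enrollment is non-informative. They also proved that its model-based variance is correct under 1:1 randomization. This extended a result of \citet{wang2019} for individually randomized trials. They pointed out that the existing theory for generalized linear mixed models (GLMMs) relies on a correct conditional mean.

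Subsequent work has obtained robust inference by changing the analysis. The fitted model is passed through a g-computation or standardization step, and its standard error is replaced by a sandwich or jackknife estimator \citep{wang2024a,wang2024b,li2025,lee2026}. One can also permute the cluster scores of a GLMM \citep{braun2001}. These methods do not tell us whether the unmodified GLMM test, on which many published trials rest, is valid.

\subsection{Robustness of model-based tests}

Under a misspecified random-effects distribution, a GLMM coefficient that equals zero is, under suitable conditions, consistently estimated \citep{neuhaus1992,litiere2007}. Consistency does not determine the size of a test. A misspecified likelihood ratio statistic generally converges to $\kappa\chi^2_1$, where $\kappa$ is the ratio of the sandwich variance to the model-based variance \citep{kent1982,white1982}. The evidence on GLMM tests has therefore come largely from simulation, and its interpretation has been disputed \citep{litiere2007,mcculloch2011}. For simulations specific to CRTs, see \citet{qiu2024}.

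In individually randomized trials, \citet{gail1988} showed that model-based score tests can exceed their nominal size when covariates are omitted, and they proposed a randomization test on residuals. \citet{rosenblum2009} obtained valid tests by using sandwich variances. \citet{ding2026} give a general account of when randomization justifies conventional standard errors in linear regression. We know of no corresponding result for nonlinear mixed models, and no description of the likelihoods for which a correction is unnecessary.

\subsection{Contributions}

We prove three theorems.

First, in any model with a normal random intercept, the likelihood ratio test of no treatment effect is asymptotically valid under arbitrary misspecification (Theorem~\ref{thm:main}). It is exact in the limit when the limiting variance component is positive. The allocation ratio is arbitrary, cluster sizes may be informative, and the limiting parameter need not be unique.

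Second, for log-concave models, validity follows from the randomization with all data held fixed (Theorem~\ref{thm:design}). No bound is placed on the cluster sizes or covariate values. The model may have $o(m)$ fixed effects, and this rate cannot be improved.

Third, the normal random intercept is necessary (Theorem~\ref{thm:converse}). If a smooth regression likelihood with a continuous covariate gives a valid test, even just for distributions near the model, then it is a normal random-intercept model with a free variance.

The starting point is the identity between the score for a variance component and the defect in the information equality. It is known from tests for neglected heterogeneity \citep{chesher1984}, and its probit case appears in work on information matrix tests \citep{orme1988}. Its linear case drives the variance result of \citet{wang2021}. The identity is not new here; the contribution is the three theorems.

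Section~\ref{sec:setup} sets up the problem and Section~\ref{sec:results} states the theorems. Section~\ref{sec:limits} examines how far the robustness extends, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplementary Material, which follows the references.

\section{Notation, Assumptions and Working Models}\label{sec:setup}

\subsection{Notation and the null hypothesis}

The trial has $m$ clusters. Cluster $i$ receives treatment $A_i\in\{0,1\}$, with allocation proportion $\pi\in(0,1)$. We write
\[
Z_i=A_i-\pi,\qquad \omega=\pi(1-\pi).
\]
Let $D_i(a)$ be everything that would be recorded for cluster $i$ under treatment $a$, namely its size, covariates and outcomes. We observe $A_i$ and $D_i=D_i(A_i)$.

\begin{assumption}[Sampling and randomization]\label{asp:1}
The pairs $(D_i(0),D_i(1))$ are independent and identically distributed. The $A_i$ are independent Bernoulli($\pi$) variables, independent of these pairs.
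\end{assumption}

Nothing is assumed about dependence within a cluster, or between its size and its outcomes. The null hypothesis is
\[
H_0:\ D_i(1)\text{ and }D_i(0)\text{ have the same distribution}.
\]
It is implied by the sharp null hypothesis that $D_i(1)=D_i(0)$ for all $i$.

\subsection{Working models and the likelihood ratio test}

A working model is described by $\ell(D;u,\theta)$, the log-likelihood of one cluster when its intercept is shifted by $u$. The vector $\theta$ collects all parameters other than the treatment coefficient $\delta$. Primes on $\ell$ denote derivatives in $u$. The log-likelihood of the trial and the likelihood ratio statistic are
\[
L(\delta,\theta)=\sum_{i=1}^m\ell(D_i;\delta Z_i,\theta),\qquad
\Lambda=2\Big\{\sup_{\delta,\theta}L(\delta,\theta)-\sup_\theta L(0,\theta)\Big\}.
\]
Using $Z_i$ in place of $A_i$ only reparametrizes the intercept. The test compares $\Lambda$ with $\chi^2_1$.

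A \emph{normal random-intercept model} has $\theta=(\beta,\tau^2)$ and
\begin{equation}\label{eq:model}
\exp\ell(D;u,\beta,\tau^2)=\int g(D;u+\tau z,\beta)\,\phi(z)\,dz .
\end{equation}
Here $\phi$ is the standard normal density and $g(D;b,\beta)\ge0$ is the likelihood given the cluster effect $b$. The logistic mixed model, for example, has
\[
g(D_i;b,\beta)=\prod_j\mathrm{expit}\{(2Y_{ij}-1)(X_{ij}^\top\beta+b)\}.
\]
In general $g$ may involve any link, dispersion parameters, censoring, or further random effects with any distribution.

Under $H_0$, define
\[
M(\theta)=E\,\ell(D;0,\theta),\qquad I(\theta)=-E\,\ell''(D;0,\theta),\qquad J(\theta)=E\,\ell'(D;0,\theta)^2 .
\]

\begin{assumption}[Regularity conditions]\label{asp:2}
\leavevmode

(a) The likelihood is maximized over $|\delta|\le\bar\delta$ and $\theta\in\Theta$, where $\bar\delta>0$ and $\Theta$ is a compact subset of a Euclidean space. Let $\Theta^*$ be the set of maximizers of $M$ on $\Theta$.

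(b) There is a function $K(D)$ with $EK^2<\infty$ such that, on $[-\bar\delta,\bar\delta]\times\Theta$, the functions $\ell,\ell',\ell''$ are continuous and bounded in absolute value by $K(D)$, and $\ell,\ell'$ are $K(D)$-Lipschitz.

(c) $I>0$ on $\Theta^*$. For distinct $\theta_1,\theta_2\in\Theta^*$, we have $P\{\ell(D;0,\theta_1)\ne\ell(D;0,\theta_2)\}>0$.

(d) Every maximizer of $E\,\ell(D;\delta Z,\theta)$ has $\delta=0$.
\end{assumption}

No part of the working model is assumed correct. Condition (d) follows from (c) and Jensen's inequality when $\ell$ is concave in $u$, as it is for the usual GLMMs. It also holds when the limiting parameter is unique, in the following sense. Let $e_1$ be the direction of the intercept in $\theta$. Then
\begin{equation}\label{eq:unique}
E\,\ell(D;\delta Z,\theta)=\pi M\{\theta+(1-\pi)\delta e_1\}+(1-\pi)M(\theta-\pi\delta e_1).
\end{equation}
So (d) holds if $M$ has a unique maximizer on $\Theta^+=\Theta+[-\bar\delta,\bar\delta]e_1$ and that maximizer lies in $\Theta$.

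\section{Main Results on Model Robustness}\label{sec:results}

\subsection{Robustness of normal random-intercept models}

\begin{theorem}\label{thm:main}
Consider any model \eqref{eq:model} in which $g$ is bounded in $b$ for each $(D,\beta)$. Suppose that $H_0$ and Assumptions~\ref{asp:1} and~\ref{asp:2} hold with $\Theta=B\times[0,\bar\tau^2]$, and that $\tau<\bar\tau$ on $\Theta^*$. Then the following hold under arbitrary misspecification.

(a) $\Lambda\dto\kappa\chi^2_1$, where $\kappa\in[0,1]$ is a possibly random factor independent of the $\chi^2_1$ variable. Hence the test has asymptotic size at most its nominal level.

(b) If $\tau>0$ on $\Theta^*$, then $\Lambda\dto\chi^2_1$.
\end{theorem}

Theorem~\ref{thm:main} allows the link, the form of the covariates, the dependence within clusters and the random-effects distribution to be wrong simultaneously.

The reason is that the integral in \eqref{eq:model} solves the heat equation in $(u,\tau^2)$. On the log scale this reads
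\begin{equation}\label{eq:heat}
2\,\frac{\partial\ell}{\partial\tau^2}=(\ell')^2+\ell'' .
\end{equation}
The likelihood equation for $\tau^2$ therefore says that $\sum_i(\ell_i')^2=-\sum_i\ell_i''$, in every data set. Up to the factor $\omega$, the left side is the randomization variance of the treatment score, and the right side is the model's information about treatment. Estimating $\tau^2$ thus performs the sandwich correction. Randomization is also essential, because it makes $\delta$ orthogonal to the other parameters, for which the information equality may fail.

\subsection{Extension to fixed populations, large clusters and many covariates}

Theorem~\ref{thm:main} fixes the distribution of the data and the dimension of the model. In practice, clusters may be much larger than $m$, and the number of covariates may be appreciable. We now drop Assumptions~\ref{asp:1} and~\ref{asp:2}. For each $m$, the data $D_1,\dots,D_m$ are fixed, the sharp null hypothesis holds, and the model may change with $m$.

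We allow two designs. Under \emph{simple randomization}, the $A_i$ are independent Bernoulli($\pi$). Under \emph{stratified randomization}, there is a fixed number of strata. Independently in each stratum, we treat a simple random sample whose size is within one of $\pi$ times the stratum size. A single stratum gives complete randomization.

Write $g_i$ and $\ell_i$ for $g$ and $\ell$ evaluated at $D_i$.

\begin{assumption}[Log-concave model and its null fit]\label{asp:3}
\leavevmode

(a) The parameter $\beta$ ranges over an open convex set $B\subseteq\R^p$, $p\ge1$. Each $g_i$ is log-concave in $(b,\beta)$. For $\tau>0$, each $\ell_i$ is finite and twice continuously differentiable in $(u,\beta)$. For any shifts $u_i$, the sum $\sum_i\ell_i(u_i,\beta,\tau^2)$ tends to $-\infty$ at every finite boundary point of $B$.

(b) The null likelihood $L(0,\beta,\tau^2)$ has a maximizer $(\widehat\beta,\widehat\tau^2)$ over $B\times(0,\infty)$. The standardized predicted cluster effects
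\[
r_i=\widehat\tau\,\ell_i'(0,\widehat\beta,\widehat\tau^2)=E_{\widehat\beta,\widehat\tau}(b_i\mid D_i)/\widehat\tau
\]
satisfy $\liminf m^{-1}\sum_ir_i^2>0$.

(c) In $\Lambda$, the likelihood is maximized over $\delta\in\R$, $\beta\in B$ and $\tau\in\mathcal T_m$, where $\widehat\tau\in\mathcal T_m\subseteq[\widehat\tau/C,C\widehat\tau]$ for a fixed $C>1$. For every $\epsilon>0$,
\[
m^{-1/2}\Big\{L(0,\widehat\beta,\widehat\tau^2)-\sup_{\beta\in B,\ \tau\in\mathcal T_m,\ |\tau/\widehat\tau-1|\ge\epsilon}L(0,\beta,\tau^2)\Big\}\to\infty ,
\]
where the supremum of the empty set is $-\infty$.
\end{assumption}

Part (a) covers the logistic, probit, complementary log-log and Poisson mixed models, and piecewise exponential survival models with log-normal frailty. It covers proportional odds mixed models when every category is observed. It also covers the linear mixed model, once the coefficients and cluster effects are divided by the residual standard deviation $\sigma$ and $1/\sigma$ is included in $\beta$.

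Parts (b) and (c) concern the fit that ignores treatment. Part (b) says that the data carry some information about the cluster effects. Part (c) is a compactness and separation condition on the single parameter $\tau$. There is no such condition on $\beta$ or $\delta$.

\begin{theorem}\label{thm:design}
Suppose that the sharp null hypothesis and Assumption~\ref{asp:3} hold, and that $p=o(m)$.

(a) Under either design,
\[
\Lambda=\frac{(\sum_iZ_ir_i)^2}{\omega\sum_ir_i^2}+o_p(1).
\]

(b) Suppose also that $\max_ir_i^2=o(m)$. Under simple randomization, $\Lambda\dto\chi^2_1$. Under stratified randomization, $\limsup P(\Lambda>x)\le P(\chi^2_1>x)$ for all $x>0$, and $\Lambda\dto\chi^2_1$ if the model has a free intercept for each stratum.
\end{theorem}

The leading term in (a) is a randomization statistic for residuals, of the kind studied by \citet{gail1988} and \citet{braun2001}. The ordinary mixed-model test is therefore asymptotically a randomization test on the predicted cluster effects.

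The usual Taylor expansion in $\beta$ is unavailable here, since nothing is assumed about the covariates and $\widehat\beta$ need not converge. The proof instead uses two consequences of Gaussian smoothing. The posterior distributions of the cluster effects are Lipschitz functions of the cluster intercepts, even after $\beta$ is refitted. Moreover, refitting $\beta$ changes the Hessian in those intercepts by a matrix whose trace is at most $p/\tau^2$.

\subsection{Necessity of the normal random intercept}

We now ask which likelihoods share this robustness, without assuming that they involve random effects. Let $Y$ be the outcome of a cluster, possibly a vector, and let $X$ be a real cluster-level covariate. Consider a general regression model with density
\[
f(y\mid\beta_0+\beta_1X+\delta Z,\ \eta).
\]
The nuisance parameter $\eta$ ranges over an open set $\mathcal E\subseteq\R^d$, $d\ge0$, and $\theta=(\beta_0,\beta_1,\eta)$. The outcome space is a separable metric space, possibly discrete. Its dominating measure gives positive mass to every nonempty open set.

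\begin{assumption}[Smooth regression model]\label{asp:4}
\leavevmode

(a) $f>0$, and $f(y\mid u,\eta)$ and its first two derivatives in $(u,\eta)$ are continuous in $(y,u,\eta)$.

(b) On each compact set $S\subset\R\times\mathcal E$, $\log f$ and its first two derivatives are bounded in absolute value by some $K(y)\ge1$ with $\int K^2\sup_Sf<\infty$.

(c) When $X$ is uniform on $[-1,1]$ and $\delta=0$, each $\theta$ with $\beta_1\ne0$ is identified and has nonsingular Fisher information.
\end{assumption}

A \emph{regular case} consists of a null distribution of $(X,Y)$ and a compact convex parameter set, such that Assumptions~\ref{asp:1} and~\ref{asp:2} hold and $\Theta^*$ lies in the interior of $\Theta$.

\begin{theorem}\label{thm:converse}
Under Assumption~\ref{asp:4}, the following are equivalent.

(i) $\Lambda\dto\chi^2_1$ in every regular case.

(ii) For some $\alpha\in(0,1)$, the level-$\alpha$ test has asymptotic size at most $\alpha$ in every regular case.

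(iii) There are functions $a_0,a_1,c$ of $\eta$ such that, for all $(y,u,\eta)$,
\begin{equation}\label{eq:pde}
\partial_u^2f=\{a_0(\eta)+a_1(\eta)u\}\,\partial_uf+c(\eta)^\top\nabla_\eta f .
\end{equation}

(iv) For every $\eta$ there are a conditional density $g(y\mid b)$, a number $s_0>0$, and a differentiable curve $s\mapsto(\mu_s,\lambda_s,\eta_s)$ equal to $(0,1,\eta)$ at $s_0$, such that
\begin{equation}\label{eq:rep}
f(y\mid\mu_s+\lambda_su,\ \eta_s)=\int g(y\mid u+\sqrt s\,z)\,\phi(z)\,dz
\end{equation}
for all $y$ and $u$ and all $s$ near $s_0$.
\end{theorem}

Statement (iv) says that each member of the model contains a normal random intercept, and that changing its variance slightly does not leave the model. The constants $\mu_s$ and $\lambda_s$ are absorbed by the regression coefficients. When (iv) fails, the proof produces distributions arbitrarily close to the model under which the test is anti-conservative at every level.

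\begin{corollary}\label{cor}
Among models satisfying Assumption~\ref{asp:4}:

(a) binary regression with $P(Y=1)=G(u)$, where $G$ is a distribution function, satisfies (i) if and only if $G$ is normal;

(b) log-linear Poisson regression with random intercept $\tau W$, where $\tau>0$ is estimated and $W$ has a fixed distribution, satisfies (i) if and only if $W$ is normal.
\end{corollary}

Ordinary probit regression is a normal random-intercept model in disguise. It is \eqref{eq:model} with $g_i=1\{(2Y_i-1)(X_i^\top\beta+b)\ge0\}$. Its profile likelihood is constant in $\tau$, so we may take $\widehat\tau=1$ and $\mathcal T_m=\{1\}$, and Assumption~\ref{asp:3}(c) holds trivially. Theorem~\ref{thm:design} therefore also applies to probit regression with $o(m)$ covariates in an individually randomized trial.

\section{Limits of Model Robustness}\label{sec:limits}

\subsection{How badly can other likelihoods fail?}

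Negative binomial regression is a Poisson mixed model with a log-gamma intercept, and it is often regarded as interchangeable with the Poisson-normal model. Logistic and probit regression are viewed in the same way. In the worst case, the members of each pair behave very differently.

\begin{proposition}\label{prop:fail}
For negative binomial regression with estimated dispersion, and for logistic regression without a random intercept, the supremum of the asymptotic size over regular cases is one, at every nominal level.
\end{proposition}

The examples use rare extreme observations and are not meant to describe typical trials. They do not conflict with the robustness of logistic regression found by \citet{gail1988}, which concerned omitted covariates.

\subsection{Can the number of covariates be proportional to $m$?}

\begin{proposition}\label{prop:sharp}
For each $\gamma\in(0,1)$ there is a sequence of models and data with $p/m\to\gamma$ that satisfies all other conditions of Theorem~\ref{thm:design}(b), and for which $\Lambda\dto\chi^2_1/(1-\gamma)$ under simple randomization.
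\end{proposition}

This is the familiar degrees-of-freedom bias of maximum likelihood in the linear model. Theorem~\ref{thm:design} shows that nonlinearity and misspecification do not lower the threshold at which it appears.

\subsection{Is the model-based standard error valid away from the null?}

Consider a model \eqref{eq:model}, with $g$ bounded in $b$, under Assumption~\ref{asp:1} but without $H_0$. We impose the standard conditions for misspecified maximum likelihood on a compact parameter set. That is, $\ell$ and its first two derivatives in all parameters are continuous and dominated by a square-integrable function, and $E\,\ell(D;\delta Z,\theta)$ has a unique maximizer $(\delta^*,\theta^*)$, which is interior and has a nonsingular Hessian.

Then $\sqrt m(\widehat\delta-\delta^*)\dto N(0,v)$, where $v$ is the sandwich variance. Also, $m$ times the model-based variance, computed from the observed information, has a limit $v_{\rm m}$ \citep{white1982}. With all derivatives evaluated at $(\delta^*Z,\theta^*)$, put
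\[
\mathbf H=-E\nabla_\theta^2\ell,\qquad \mathbf J=E(\nabla_\theta\ell\,\nabla_\theta\ell^\top),\qquad k=-\mathbf H^{-1}E(Z\nabla_\theta\ell').
\]

\begin{proposition}\label{prop:wald}
Under these conditions,
\[
\frac v{v_{\rm m}}-1=v_{\rm m}\Big[(1-2\pi)E\{Z(\ell'^2+\ell'')\}-2k^\top E(Z\ell'\nabla_\theta\ell)+k^\top(\mathbf H+\mathbf J)k\Big].
\]
Consequently $v=v_{\rm m}$ if (a) $H_0$ and Assumption~\ref{asp:2}(d) hold, or (b) $\pi=1/2$ and $k=0$.
\end{proposition}

Part (a) shows that the Wald test is valid as well. For any $\psi$, the quantity $E(Z\psi)$ is $\omega$ times the difference between the means of $\psi$ in the two arms. Under 1:1 randomization, the relative error of the model-based variance is therefore quadratic in such differences. Part (b) contains the variance equality in Theorem~1(c) of \citet{wang2021}, because $k=0$ for the linear mixed model under their assumptions.

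\section{Discussion}\label{sec:disc}

For testing a randomized cluster-level treatment, a normal random intercept makes the likelihood ratio test valid whether or not the cluster effects are normal. Replacing it by another distribution can destroy validity, even if the new distribution fits better. Flexibility can instead be placed inside $g$, which Theorem~\ref{thm:main} permits.

The results have four limitations. First, they concern the hypothesis that treatment does not affect the recorded data, including enrollment and censoring. They do not make $\delta^*$ an average treatment effect, and they do not cover the weaker hypothesis that the average effect is zero. Standardization remains appropriate for those purposes. Second, they concern the exact marginal likelihood and the observed information. Laplace approximations, penalized quasi-likelihood and the expected information need not respect \eqref{eq:heat}. Third, they are asymptotic in the number of clusters and do not replace small-sample corrections. Fourth, the necessity in Theorem~\ref{thm:converse} uses a continuous covariate. Saturated models, such as logistic regression with no covariates, can be robust for a different reason.

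\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

Section~\ref{app:thm} proves the three theorems and Corollary~\ref{cor}. Section~\ref{app:prop} proves the propositions.

\section{Proofs of the theorems}\label{app:thm}

\subsection{Proof of Theorem \ref{thm:main}}

The following lemma applies to any working model. For a unique, regular maximizer it is a case of \citet{kent1982}.

\begin{lemma}\label{lem:limit}
Under $H_0$ and Assumptions~\ref{asp:1} and~\ref{asp:2},
\[
\Lambda\dto\{J(\theta^\circ)/I(\theta^\circ)\}\chi^2_1,
\]
where $\theta^\circ$ is a random point of $\Theta^*$ independent of the $\chi^2_1$ variable.
\end{lemma}

\begin{proof}
Under $H_0$, $D_i$ and $Z_i$ are independent. Define
\[
G_m(\theta)=m^{-1/2}\{L(0,\theta)-mM(\theta)\},\qquad W_m(\theta)=m^{-1/2}\sum_iZ_i\ell'(D_i;0,\theta).
\]
Taylor's formula gives
\begin{equation}\label{eq:taylor}
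L(\delta,\theta)=L(0,\theta)+\sqrt m\,\delta W_m(\theta)-\tfrac12m\delta^2I_m(\delta,\theta),
\end{equation}
where
\[
I_m(\delta,\theta)=-\frac2m\sum_iZ_i^2\int_0^1(1-x)\,\ell''(D_i;x\delta Z_i,\theta)\,dx .
\]

A class that is Lipschitz in a bounded Euclidean parameter, with a square-integrable envelope and Lipschitz constant, is Donsker. A dominated class that is continuous in a compact parameter is Glivenko--Cantelli \citep[Examples 19.7 and 19.8]{vaart1998}. Hence $I_m$ converges uniformly to a continuous function that equals $\omega I(\theta)$ at $\delta=0$. Also, $(G_m,W_m)$ converges weakly to a centered Gaussian process $(G,W)$ with continuous paths. Since $EZ=0$, the processes $G$ and $W$ are independent, and $\mathrm{Var}\,W(\theta)=\omega J(\theta)$.

The function $L$ is determined by $(G_m,W_m,I_m)$. By the Skorokhod representation, we may assume that this triple converges uniformly almost surely. Then $L/m$ converges uniformly to $E\,\ell(D;\delta Z,\theta)$.

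For distinct $\theta_1,\theta_2\in\Theta^*$, the difference $\ell(D;0,\theta_1)-\ell(D;0,\theta_2)$ has mean zero and is not almost surely zero. So $\mathrm{Var}\{G(\theta_1)-G(\theta_2)\}>0$. A continuous Gaussian process on a compact metric space with this property almost surely has a unique maximizer \citep[Lemma 2.6]{kim1990}. Let $\theta^\circ$ be the maximizer of $G$ on $\Theta^*$.

Suppose that a sequence $\theta_m$ satisfies $L(0,\theta_m)\ge\max L(0,\cdot)-O(1)$. Its limit points lie in $\Theta^*$. Since $M(\theta_m)\le M(\theta^\circ)$, we also have $G_m(\theta_m)\ge G_m(\theta^\circ)-o(1)$. Hence $\theta_m\to\theta^\circ$. This applies in particular to a null maximizer $\widehat\theta$.

Let $(\widetilde\delta,\widetilde\theta)$ be an unrestricted maximizer. By Assumption~\ref{asp:2}(d), $\widetilde\delta\to0$ and $\widetilde\theta$ approaches $\Theta^*$. So $I_m(\widetilde\delta,\widetilde\theta)$ is eventually bounded below by a positive constant. Now \eqref{eq:taylor} gives
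\[
0\le\Lambda\le2\{L(\widetilde\delta,\widetilde\theta)-L(0,\widetilde\theta)\}\le W_m(\widetilde\theta)^2/I_m(\widetilde\delta,\widetilde\theta)=O(1).
\]
It follows that $L(0,\widetilde\theta)\ge\max L(0,\cdot)-O(1)$, and so $\widetilde\theta\to\theta^\circ$. Therefore
\[
\limsup\Lambda\le W(\theta^\circ)^2/\{\omega I(\theta^\circ)\}.
\]
Evaluating \eqref{eq:taylor} at $\widehat\theta$ and $\delta=W(\theta^\circ)/\{\sqrt m\,\omega I(\theta^\circ)\}$ gives the matching lower bound. Finally, $\theta^\circ$ is a function of $G$ and is thus independent of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\tau>0$, differentiating the normal density under the integral gives \eqref{eq:heat}. At $\tau=0$, \eqref{eq:heat} holds for the right derivative. To see this, expand $g(D;\tau z,\beta)$ to second order at $0$. The remainder divided by $(\tau z)^2$ tends to zero and is bounded, because $g$ is bounded, so dominated convergence applies.

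The Lipschitz bound in Assumption~\ref{asp:2}(b) lets us differentiate under the expectation. Thus
\[
J(\theta)-I(\theta)=2\,\partial M(\theta)/\partial\tau^2 .
\]
At a point of $\Theta^*$, the right side is at most zero because $\tau<\bar\tau$. It equals zero if $\tau>0$. Lemma~\ref{lem:limit} gives both claims.
\end{proof}

\subsection{Proof of Theorem \ref{thm:design}}

Rescale $b$ so that $\widehat\tau=1$, and write $s=\tau^2\in[C^{-2},C^2]$. We write $|\cdot|$ for the Euclidean norm and $\phi_s$ for the $N(0,s)$ density. The letter $K$ denotes constants that depend only on $C$, $\pi$ and the number of strata.

\paragraph{Step 1: The profile likelihood.}
For $v\in\R^m$ and $\zeta>0$, let
\[
F(v,s)=\max_{\beta\in B}\Big\{\sum_i\ell_i(v_i,\beta,s)-\zeta|\beta-\widehat\beta|^2\Big\},\qquad
\Lambda_\zeta=2\sup_{t\in\R,\ \sqrt s\in\mathcal T_m}\{F(tZ,s)-F(0,1)\}.
\]
The penalty is only a device to ensure a unique maximizer. As $\zeta\downarrow0$, $\Lambda_\zeta$ increases to $\Lambda$ for each of the finitely many assignments. Choose $\zeta=\zeta_m$ so that $\Lambda_\zeta\ge\min(\Lambda,m)-1/m$ for all of them. It suffices to prove (a) for $\Lambda_\zeta$, because then $\Lambda_\zeta=O_p(1)$ and $\Lambda-\Lambda_\zeta=o_p(1)$. The penalty leaves $F(0,1)$ unchanged and can only lower $F(0,s)$. So $F(0,s)\le F(0,1)$, and the separation in Assumption~\ref{asp:3}(c) holds for $F$.

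Marginals of log-concave functions are log-concave \citep{prekopa1973}. Hence $\ell_i$ is concave in $(u,\beta)$, and $F$ is concave in $v$. The maximizer $\beta(v,s)$ exists by the penalty and the boundary condition. It is unique, and it is continuously differentiable in $v$ by the implicit function theorem.

Let $\bar b_i(v,s)$ and $\sigma_i^2(v,s)$ be the mean and variance of the posterior density proportional to $g_i\{b,\beta(v,s)\}\phi_s(b-v_i)$. Gradients and Hessians of $F$ are taken in $v$. Differentiation gives
\begin{equation}\label{eq:derivs}
\partial_iF=\frac{\bar b_i-v_i}s,\qquad h_i:=-\ell_i''=\frac1s-\frac{\sigma_i^2}{s^2}\in[0,1/s],\qquad \nabla^2F=-\mathrm{diag}(h)+\Gamma .
\end{equation}
Here $\Gamma=N^\top Q^{-1}N$, where $N$ is the $p\times m$ matrix with columns $\nabla_\beta\ell_i'$, and $Q$ is minus the $\beta$-Hessian of the penalized log-likelihood. So $\Gamma$ is positive semidefinite with rank at most $p$. Concavity of $F$ gives $\Gamma\preceq\mathrm{diag}(h)$. Therefore
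\begin{equation}\label{eq:trace}
\|\nabla^2F\|_{\rm op}\le1/s,\qquad \mathrm{tr}\,\Gamma\le p/s .
\end{equation}
At $(0,1)$ we have $\nabla F=r$. The likelihood equation for $s$, together with \eqref{eq:heat}, gives
\begin{equation}\label{eq:info}
\sum_ih_i(0,1)=|r|^2,\qquad\text{that is,}\qquad\sum_i\{r_i^2+\sigma_i^2(0,1)\}=m .
\end{equation}

\paragraph{Step 2: Stability of the posteriors.}
Define the remainder
\[
R(v,s)=F(v,s)-F(0,s)-v^\top\nabla F(0,s).
\]
By \eqref{eq:trace}, $|\nabla R(v,s)|\le K|v|$.

\begin{lemma}\label{lem:stable}
(a) If $|v|,|\tilde v|\le\sqrt m$, then $|\nabla F(v,s)|\le K\sqrt m$ and
\[
|\nabla F(v,s)-\nabla F(\tilde v,\tilde s)|+|h(v,s)-h(\tilde v,\tilde s)|\le K\big(|v-\tilde v|+\sqrt m\,|s-\tilde s|\big).
\]
(b) With $\lambda=1/(2C^2)$, for all $v\in\R^m$,
\[
F(v,s)\le F(0,1)+r^\top v+\lambda R(v,1)+Km .
\]
\end{lemma}

\begin{proof}
We represent $F$ as a Moreau envelope and use the contraction argument of \citet{moreau1965}. Take densities $\rho_1,\dots,\rho_m$ on $\R$ with finite second moments. Regard their quantile functions $q=(q_1,\dots,q_m)$ as an element of $L^2(0,1)^m$, with norm $\|\cdot\|$, and regard $v$ as a vector of constant functions. Define
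\[
\Psi(q,\beta)=\sum_i\Big[-\int_0^1\log g_i\{q_i(x),\beta\}\,dx+\int\rho_i\log\rho_i\Big]+\zeta|\beta-\widehat\beta|^2 .
\]
This takes values in $(-\infty,\infty]$, since each $-\log g_i(\cdot,\beta)$ has an affine minorant and the second moments are finite. The functional $\int\rho\log\rho$ is convex in the quantile function of $\rho$; this is the one-dimensional case of displacement convexity \citep{mccann1997}. Hence $\Psi$ is jointly convex.

Up to an additive constant, $\Psi(q,\beta)+\|q-v\|^2/(2s)+(m/2)\log s$ is minus the penalized log-likelihood, plus the sum of the Kullback--Leibler divergences of the $\rho_i$ from the posteriors at $(v,\beta,s)$. Thus
\[
F(v,s)=-e_s(v)-\frac m2\log s+\text{const},\qquad e_s(v)=\min_{q,\beta}\Big\{\Psi(q,\beta)+\frac{\|q-v\|^2}{2s}\Big\}.
\]
The minimum is attained at $\beta=\beta(v,s)$ and the posterior quantile functions $q=q(v,s)$. Moving from this minimizer a small step toward any $(\tilde q,\tilde\beta)$, and using convexity, gives
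\begin{equation}\label{eq:subgrad}
\Psi(\tilde q,\tilde\beta)\ge\Psi(q,\beta)+s^{-1}\langle v-q,\tilde q-q\rangle .
\end{equation}

(a) Let $\tilde q=q(\tilde v,\tilde s)$. Add \eqref{eq:subgrad} to the same inequality with the roles reversed, and multiply by $s$. The result is
\[
\|q-\tilde q\|^2\le\big\langle v-\tilde v+(1-s/\tilde s)(\tilde v-\tilde q),\ q-\tilde q\big\rangle,
\]
and so
\begin{equation}\label{eq:contract}
\|q-\tilde q\|\le|v-\tilde v|+|1-s/\tilde s|\,\|\tilde v-\tilde q\| .
\end{equation}
By \eqref{eq:info}, $\widehat q=q(0,1)$ has $\|\widehat q\|^2=m$. Taking $(\tilde v,\tilde s)=(0,1)$ in \eqref{eq:contract} shows that $\|q(v,s)-v\|\le K\sqrt m$ when $|v|\le\sqrt m$. Using this bound in \eqref{eq:contract} gives
\[
\|q-\tilde q\|\le|v-\tilde v|+K\sqrt m\,|s-\tilde s| .
\]
The mean and standard deviation of a distribution are $1$-Lipschitz functions of its quantile function in $L^2$. Since $\sigma_i^2\le s$, the claims follow from \eqref{eq:derivs}.

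(b) Let $(q,\beta)$ be the minimizer at $(v,s)$, and put $a=\|q-v\|$. Applying \eqref{eq:subgrad} at $(0,1)$ gives
\[
\Psi(q,\beta)\ge\Psi(\widehat q,\widehat\beta)+m-\langle\widehat q,q-v\rangle-r^\top v\ge e_1(0)-r^\top v-\sqrt m\,a .
\]
We also have
\[
\Psi(q,\beta)+a^2/2\ge e_1(v)=e_1(0)-r^\top v-R(v,1).
\]
Combine these two inequalities with weights $1-\lambda$ and $\lambda$. Since $1/(2s)\ge\lambda$,
\[
e_s(v)\ge e_1(0)-r^\top v-\lambda R(v,1)-\sqrt m\,a+\lambda a^2/2 .
\]
The last two terms sum to at least $-m/(2\lambda)$, which proves (b).
\end{proof}

\paragraph{Step 3: The remainder under simple randomization.}
Let $\bar h(s)=m^{-1}\sum_ih_i(0,s)$. By Lemma~\ref{lem:stable}(a), $\bar h$ is $K$-Lipschitz.

\begin{lemma}\label{lem:quad}
Under simple randomization, if $p\le m$ and $|t|\le1$, then
\[
\big|E\,R(tZ,s)+\tfrac12\omega mt^2\bar h(s)\big|\le K\big(t^2\sqrt{mp}+m|t|^3\big),\qquad \mathrm{Var}\,R(tZ,s)\le Kmt^4 .
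\]
\end{lemma}

\begin{proof}
We suppress $s$. The idea is to smooth a small fraction of the coordinates of $Z$ and then integrate by parts, as in the degrees-of-freedom calculation of \citet{stein1981}.

Put $\epsilon=\sqrt{p/m}$ and $\mathcal I=[-\pi,1-\pi]$. Let $U_1,\dots,U_m$ be independent. With probability $1-\epsilon$, $U_i$ is distributed as $Z_i$. Otherwise it is distributed as $Z_i$ times an independent uniform variable on $(0,1)$. Then $EU_i=0$, and the law of $U_i$ dominates $\epsilon\omega$ times Lebesgue measure on $\mathcal I$.

Given $U$, draw the $Z_i$ independently from the endpoints of $\mathcal I$ with conditional means $U_i$. This $Z$ has the required distribution, and $\omega-EU_i^2=E(Z_i-U_i)^2\le\epsilon$. In a Taylor expansion about $tU$, the linear term has mean zero. So \eqref{eq:trace} gives
\begin{equation}\label{eq:smooth}
|E\,R(tZ)-E\,R(tU)|\le Kt^2m\epsilon .
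\end{equation}

Let $w(x)=E\{U_11(U_1>x)\}$, which lies in $[0,1]$. For continuously differentiable $\psi$, Fubini's theorem gives $E\{U_1\psi(U_1)\}=\int_{\mathcal I}w\psi'$. In particular $\int_{\mathcal I}w=EU_1^2$. Let $U^{i,x}$ be $U$ with its $i$th coordinate replaced by $x$. Then
\[
\frac d{dt}E\,R(tU)=\sum_iE\{U_i\,\partial_iF(tU)\}=t\sum_i\int_{\mathcal I}w(x)\,E\{\Gamma_{ii}(tU^{i,x})-h_i(tU^{i,x})\}\,dx .
\]
Since $\Gamma_{ii}\ge0$, the lower bound on the law of $U_i$ and \eqref{eq:trace} give
\[
0\le\sum_i\int_{\mathcal I}w(x)\,E\,\Gamma_{ii}(tU^{i,x})\,dx\le\frac{E\,\mathrm{tr}\,\Gamma(tU)}{\epsilon\omega}\le\frac{Kp}\epsilon .
\]
By Lemma~\ref{lem:stable}(a) and the Cauchy--Schwarz inequality,
\[
|h_i(tU^{i,x})-h_i(tU)|\le K|t|,\qquad \sum_i|h_i(tU)-h_i(0)|\le Km|t| .
\]
Integrating in $t$, we obtain
\[
\big|E\,R(tU)+\tfrac12mt^2\,\bar h\,EU_1^2\big|\le K(t^2p/\epsilon+m|t|^3).
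\]
Together with \eqref{eq:smooth} and the choice of $\epsilon$, this proves the first bound.

Resampling $Z_i$ changes $R(tZ)$ by at most $|t|\,|\partial_iR(tZ)|+Kt^2$. Since $|\nabla R(tZ)|\le K|t|\sqrt m$, the squares of these changes sum to at most $Kmt^4$. The Efron--Stein inequality gives the second bound.
\end{proof}

\paragraph{Step 4: A uniform expansion under either design.}
Both designs have the following two properties.

First, $Z$ can be coupled with a simple randomization $\tilde Z$ so that $|Z-\tilde Z|^2=O_p(\sqrt m)$. For the stratified design, start from $\tilde Z$ and, in each stratum, move a uniformly chosen set of surplus clusters to the other arm. It follows that
\begin{equation}\label{eq:couple}
\sup_s|R(tZ,s)-R(t\tilde Z,s)|\le Kt^2\sqrt m\,|Z-\tilde Z|=t^2\,o_p(m).
\end{equation}

Second, $E(a^\top Z)^2\le K|a|^2$ for every fixed $a\in\R^m$. This is clear for simple randomization. For the stratified design, let stratum $k$ have $m_k$ clusters, of which $n_k$ are treated, and let $\bar a_k$ be the stratum mean of $a$. Then
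\begin{equation}\label{eq:strata}
a^\top Z=\sum_k\sum_{i\in k}A_i(a_i-\bar a_k)+\sum_k(n_k-\pi m_k)\bar a_k .
\end{equation}
The inner sums in the first term are independent and centered. For $m_k\ge2$ their variances are
\[
\frac{n_k(m_k-n_k)}{m_k(m_k-1)}\sum_{i\in k}(a_i-\bar a_k)^2 ,
\]
and for $m_k=1$ they vanish. The last term of \eqref{eq:strata} is at most $K\max_i|a_i|$ in absolute value. This proves the second property.

Put $W(s)=m^{-1/2}Z^\top\nabla F(0,s)$. By Lemma~\ref{lem:stable}(a), $W$ is absolutely continuous, with derivative $a(s)^\top Z$ for a nonrandom vector satisfying $|a(s)|\le K$. Hence
\begin{equation}\label{eq:W}
E\sup_{|s-1|\le\epsilon}|W(s)-W(1)|\le K\epsilon,\qquad \sup_s|W(s)|=O_p(1).
\end{equation}

We claim that, for each fixed $x_0$,
\begin{equation}\label{eq:uniform}
\sup_{|x|\le x_0}\sup_s\big|F(xZ/\sqrt m,s)-F(0,s)-xW(s)+\tfrac12\omega\bar h(s)x^2\big|=o_p(1).
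\end{equation}
By \eqref{eq:couple}, it suffices to treat simple randomization. Fix $x$. The expression inside the absolute value is $R(xZ/\sqrt m,s)+\omega\bar h(s)x^2/2$. By Lemma~\ref{lem:quad}, it has mean $o(1)$ and variance $O(1/m)$, uniformly in $s$. It is $O(\sqrt m)$-Lipschitz in $s$, by Lemma~\ref{lem:stable}(a) and the formula
\[
R(v,s)=\int_0^1v^\top\{\nabla F(yv,s)-\nabla F(0,s)\}\,dy .
\]
Chebyshev's inequality and a union bound over a grid of mesh $m^{-3/4}$ now give convergence uniformly in $s$. The expression is also $Kx_0$-Lipschitz in $x$ on $[-x_0,x_0]$, which gives \eqref{eq:uniform}.

\paragraph{Step 5: Proof of (a).}
By \eqref{eq:info} and Assumption~\ref{asp:3}(b), $\bar h(1)=|r|^2/m$ is bounded away from zero.

We first bound $t$. By Lemma~\ref{lem:quad} and \eqref{eq:couple}, there are constants $t_0,c_0>0$ such that $R(\pm t_0Z,1)\le-c_0t_0m$ with probability tending to one. On this event, concavity and $R(0,1)=0$ give $R(tZ,1)\le-c_0|t|m$ for all $|t|\ge t_0$. Lemma~\ref{lem:stable}(b) then gives
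\[
F(tZ,s)-F(0,1)\le|t|\big(|r^\top Z|-\lambda c_0m\big)+Km .
\]
Since $r^\top Z=O_p(\sqrt m)$, there is a constant $t_1$ such that, with probability tending to one, values $|t|>t_1$ do not contribute to $\Lambda_\zeta$.

We next localize $s$. For $|t|\le t_1$, concavity and \eqref{eq:W} give
\[
F(tZ,s)\le F(0,s)+t_1\sqrt m\,|W(s)|=F(0,s)+O_p(\sqrt m),
\]
uniformly in $s$. By Assumption~\ref{asp:3}(c), there is a sequence $\epsilon_m\to0$ such that, with probability tending to one, only values with $|s-1|\le\epsilon_m$ contribute.

For these $s$, consider the concave function $x\mapsto F(xZ/\sqrt m,s)-F(0,s)$, which vanishes at zero. By \eqref{eq:W} and \eqref{eq:uniform}, it equals
\[
xW(1)-\tfrac12\omega\bar h(1)x^2+o_p(1),
\]
uniformly in $|s-1|\le\epsilon_m$ and in bounded $x$. For large $x_0$, with probability arbitrarily close to one, it is negative at $\pm x_0$ for all these $s$, and hence negative beyond. Its supremum over $x$ is therefore $W(1)^2/\{2\omega\bar h(1)\}+o_p(1)$, uniformly in these $s$. Since $F(0,s)\le F(0,1)$, with equality at $s=1$,
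\[
\Lambda_\zeta=\frac{W(1)^2}{\omega\bar h(1)}+o_p(1)=\frac{(r^\top Z)^2}{\omega|r|^2}+o_p(1).
\]

\paragraph{Step 6: Proof of (b).}
Here $\max_ir_i^2/|r|^2\to0$. Under simple randomization, the Lindeberg central limit theorem gives the claim.

Under stratified randomization, apply \eqref{eq:strata} with $a=r/|r|$. Its last term tends to zero. Pass to a subsequence along which $\sum_{i\in k}(a_i-\bar a_k)^2\to\kappa_k$ for every $k$. Strata with $\kappa_k=0$ are negligible. In the other strata $m_k\to\infty$ and $n_k/m_k\to\pi$. A simple random sample total is asymptotically normal when the sampling fraction has a limit in $(0,1)$ and the largest squared deviation is negligible relative to the sum of squared deviations \citep{hajek1960}. Thus $\Lambda\dto(\sum_k\kappa_k)\chi^2_1$ along the subsequence, where $\sum_k\kappa_k\le1$. If each stratum has a free intercept, the likelihood equations give $\bar a_k=0$, and so $\sum_k\kappa_k=1$. \qed

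\subsection{Proof of Theorem \ref{thm:converse}}

Write $T=\partial_u^2f/f=\ell'^2+\ell''$, so that $J-I=E\,T$. The score for $\theta$ is $S=(\ell',X\ell',\nabla_\eta\ell)$. The implication (i)$\Rightarrow$(ii) is immediate.

\paragraph{(iii)$\Rightarrow$(i).}
At $\theta\in\Theta^*$ we have $ES=0$, because $\theta$ is interior. By \eqref{eq:pde},
\[
T=\{a_0+a_1(\beta_0+\beta_1X)\}\ell'+c^\top\nabla_\eta\ell ,
\]
which is a linear combination of the entries of $S$. So $J=I$ on $\Theta^*$, and Lemma~\ref{lem:limit} applies.

\paragraph{(ii)$\Rightarrow$(iii).}
Fix $\eta_0\in\mathcal E$ and $n\ge1$. Let $P_0$ be the model distribution at $\theta_0=(0,n,\eta_0)$, with $X$ uniform on $[-1,1]$. Evaluate $S$ and $T$ at $\theta_0$. By Assumption~\ref{asp:4}(b) we may differentiate $\int f=1$ twice, which gives $E_0S=0$ and $E_0T=0$.

Suppose that $T$ is not almost surely a linear combination of the entries of $S$. Since the Fisher information is nonsingular, the entries of $(1,S,T)$ are then linearly independent in $L^1(P_0)$. So the linear map $\psi\mapsto E_0\{\psi\,(1,S,T)\}$, defined on bounded functions, is onto. Choose a bounded $\psi$ with
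\[
E_0\psi=0,\qquad E_0(\psi S)=0,\qquad E_0(\psi T)=1 .
\]
For small $\epsilon>0$, $dP_\epsilon=(1+\epsilon\psi)\,dP_0$ is a probability distribution. Let $M_\epsilon$ be its expected log-likelihood, and let $\Theta$ be any compact convex parameter set with $\theta_0$ in its interior.

On $\Theta^+$, the function $M_0$ has its unique maximum at $\theta_0$, with a negative definite Hessian there. As $\epsilon\to0$, $M_\epsilon$ and its first two derivatives converge uniformly to those of $M_0$. Moreover, $\nabla M_\epsilon(\theta_0)=0$. For small $\epsilon$, therefore, $\theta_0$ is the unique maximizer of $M_\epsilon$ on $\Theta^+$, and $I(\theta_0)>0$ under $P_\epsilon$. By \eqref{eq:unique} and Assumption~\ref{asp:4}(b), this is a regular case. But $J-I=E_\epsilon T=\epsilon>0$. Lemma~\ref{lem:limit} gives $\Lambda\dto\kappa\chi^2_1$ with $\kappa>1$, which contradicts (ii).

Hence \eqref{eq:pde} holds at $\eta_0$ for almost all $(y,u)$ with $|u|\le n$. By continuity it holds for all such $(y,u)$. The entries of $(\partial_uf,u\,\partial_uf,\nabla_\eta f)$ are already linearly independent on $|u|\le1$, by Assumption~\ref{asp:4}(c). So the coefficients do not depend on $n$, and (iii) follows.

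\paragraph{(iii)$\Rightarrow$(iv).}
The coefficients in \eqref{eq:pde} are continuous in $\eta$. Indeed, by linear independence we can choose $d+2$ points $(y,u)$ at which \eqref{eq:pde} is an invertible linear system for the coefficients. It remains invertible for nearby $\eta$, and Cramer's rule applies.

By Peano's theorem, the system
\[
\dot\mu_t=\tfrac12\lambda_t^2\{a_0(\eta_t)+a_1(\eta_t)\mu_t\},\qquad \dot\lambda_t=\tfrac12\lambda_t^3a_1(\eta_t),\qquad \dot\eta_t=\tfrac12\lambda_t^2c(\eta_t),
\]
started at $(0,1,\eta)$ at $t=0$, has a solution on some interval $|t|<2s_0$. Fix $y$ and put $w(t,u)=f(y\mid\mu_t+\lambda_tu,\eta_t)$. The chain rule and \eqref{eq:pde} give
\[
\partial_tw=(\dot\mu_t+\dot\lambda_tu)\,\partial_uf+\dot\eta_t^\top\nabla_\eta f=\tfrac12\lambda_t^2\,\partial_u^2f=\tfrac12\,\partial_u^2w .
\]
Thus $w$ is a positive solution of the heat equation on the strip $(-2s_0,2s_0)\times\R$. By the theorem of \citet{widder1944}, any nonnegative classical solution on an open strip satisfies
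\[
w(t,u)=\int w(t',u+\sqrt{t-t'}\,z)\,\phi(z)\,dz
\]
for all times $t'<t$ in the strip. Take $t'=-s_0$ and $g(y\mid b)=w(-s_0,b)$, which is a density in $y$. Reindexing the curve by $s=t+s_0$ gives \eqref{eq:rep}.

\paragraph{(iv)$\Rightarrow$(iii).}
The right side of \eqref{eq:rep} is finite for $s$ in a neighborhood of $s_0$, so it solves the heat equation there. Differentiating at $s_0$ gives
\[
\tfrac12\,\partial_u^2f=(\dot\mu+\dot\lambda u)\,\partial_uf+\dot\eta^\top\nabla_\eta f,
\]
which is \eqref{eq:pde}. \qed

\subsection{Proof of Corollary \ref{cor}}

(a) Here $d=0$, and \eqref{eq:pde} reads $G''=(a_0+a_1u)G'$. So $G'$ is proportional to $\exp(a_0u+a_1u^2/2)$. The probability densities of this form are exactly the normal densities.

(b) If $W$ is normal, then \eqref{eq:pde} follows from the heat equation. Conversely, suppose that (iv) holds at $\eta=\tau=1$, and fix $s$ slightly larger than $s_0$. The right side of \eqref{eq:rep} at $s$ is the convolution of its value at $s_0$ with $N(0,\sigma^2)$, where $\sigma^2=s-s_0$. A Poisson mixture determines its mixing distribution, through its generating function. Taking $u=0$, we find that $\mu+\rho W$ has the same distribution as $W+\sigma\xi$. Here $\mu=\mu_s$, $\rho=\eta_s>0$, and $\xi$ is standard normal and independent of $W$. The characteristic function $\varphi$ of $W$ therefore satisfies
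\[
e^{i\mu x}\varphi(\rho x)=\varphi(x)\,e^{-\sigma^2x^2/2}.
\]
If $\rho=1$, then $\varphi$ vanishes away from zero. If $\rho<1$, then $|\varphi(\rho^nx)|\le e^{-\sigma^2x^2/2}$ for all $n\ge1$. Both contradict the continuity of $\varphi$ at zero. So $\rho>1$ and
\[
\varphi(x)=\varphi(x/\rho)\exp\{-i\mu x/\rho-\sigma^2x^2/(2\rho^2)\}.
\]
Iterating this identity shows that $\varphi$ is a normal characteristic function. \qed

\section{Proofs of the propositions}\label{app:prop}

\subsection{Proof of Proposition \ref{prop:fail}}

By Lemma~\ref{lem:limit}, it suffices to find regular cases in which $J/I$ is arbitrarily large.

Consider the negative binomial model with no covariate, mean $\nu=e^{\beta_0}$ and variance $\nu+\eta\nu^2$, where $\eta>0$. Here $\ell'=(y-\nu)/(1+\eta\nu)$. On compact parameter sets, $\ell$ and its first two derivatives are $O(1+y)$. Let $P_0$ be the member of the model at an interior point $\theta_0$ of $\Theta$. Let $P_n$ put mass $n^{-3/2}$ at $y=n$ and distribute the rest according to $P_0$.

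The expected log-likelihood under $P_n$ converges uniformly on $\Theta^+$, together with its first two derivatives, to that under $P_0$. For large $n$ it therefore has a unique maximizer, which tends to $\theta_0$, and $I$ has a finite positive limit. However, the atom at $n$ contributes a term of order $n^{1/2}$ to $J$. So $J/I\to\infty$.

For logistic regression, write $G=\mathrm{expit}$. Give $(X,Y)$ mass $w_1/2$ at each of $(n,0)$ and $(-n,1)$, and mass $w_2/2$ at each of $(n^2,1)$ and $(-n^2,0)$. Choose the weights so that $w_1+w_2=1$ and
\[
w_1G(n)=w_2\,n\,G(-n^2).
\]
Both likelihood equations then hold at $(\beta_0,\beta_1)=(0,1)$, which is the unique maximizer by strict concavity. At this point
\[
J\ge w_1G(n)^2,\qquad I\le w_1G(n)G(-n)+w_2G(-n^2)=w_1G(n)\{G(-n)+1/n\}.
\]
Again $J/I\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Take $g_i(b,\beta)=\phi(y_i-X_i^\top\beta-b)$. Choose $y$ with uniformly bounded entries, $\sum_iy_i=0$ and $|y|^2=2m$. Choose a design matrix of rank $p$ that contains the intercept and whose columns are orthogonal to $y$. Let $\Pi$ be the projection onto its column space.

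The null profile log-likelihood is $-(m/2)\log(1+\tau^2)-m/(1+\tau^2)$ plus a constant. So $\widehat\tau=1$ and $r=y/2$, and Assumption~\ref{asp:3} holds with $\mathcal T_m=[1/2,2]$. With probability tending to one, the constraint on $\tau$ is inactive and
\[
\Lambda=-m\log\Big\{1-\frac{(y^\top Z)^2}{|y|^2\,|Z-\Pi Z|^2}\Big\}.
\]
The quadratic form $|Z-\Pi Z|^2$ has mean $\omega(m-p)$ and variance $O(m)$. Also, $(y^\top Z)^2/(\omega|y|^2)\dto\chi^2_1$. Hence $\Lambda\dto\chi^2_1/(1-\gamma)$. \qed

\subsection{Proof of Proposition \ref{prop:wald}}

The score for $\delta$ is $Z\ell'$. Block inversion of the Hessian gives
\[
v_{\rm m}^{-1}=-E(Z^2\ell'')-k^\top\mathbf Hk,\qquad v=v_{\rm m}^2\,E(Z\ell'-k^\top\nabla_\theta\ell)^2 .
\]
It follows that
\[
\frac v{v_{\rm m}}-1=v_{\rm m}\big[E\{Z^2(\ell'^2+\ell'')\}-2k^\top E(Z\ell'\nabla_\theta\ell)+k^\top(\mathbf H+\mathbf J)k\big].
\]
Now $Z^2=\omega+(1-2\pi)Z$. By \eqref{eq:heat} and the likelihood equation for $\tau^2$, we have $E(\ell'^2+\ell'')=0$. This proves the identity, and (b) follows at once. In case (a), $\delta^*=0$ and $Z$ is independent of $D$, so each of the three expectations with a factor $Z$ vanishes.

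Finally, we verify that $k=0$ in the setting of \citet{wang2021}. For the linear mixed model, $\ell'=w\bar e$, where $\bar e$ is the mean residual of the cluster, $N$ is its size, and $w=N/(\sigma^2+N\tau^2)$. The derivatives of $\ell'$ in the intercept and the covariate coefficients are functions of $N$ and the covariates, so they are independent of $Z$. Its derivatives in $\sigma^2$ and $\tau^2$ are functions of $N$ multiplied by $\bar e$. With non-informative enrollment and identically distributed individuals, $E(\bar e\mid N,Z)$ does not depend on $N$. The likelihood equations for the intercept and $\delta$ then force it to be zero. Hence $E(Z\nabla_\theta\ell')=0$. \qed

\end{document}
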